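# Second-Order Source-Channel Coding Theorems for the Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study how many channel uses are needed to deliver $m$ source samples losslessly over a relay channel at a fixed error probability, with side information at the relay and the destination. Block Markov decode-and-forward is first-order optimal for degraded relay channels, but its overhead is much larger than the $\sqrt m$ overhead of point-to-point coding. We show that this overhead can be removed for some relay channels and is unavoidable for others. For degraded Gaussian relay channels and Gaussian relay-broadcast channels in the regime of coherent cooperation, we find the exact second-order term. In particular, we obtain the dispersion of the Cover–El Gamal degraded Gaussian relay channel in this regime. It is achieved by a new scheme in which any redundancy that the relay does not need is used for beamforming. For two noisy discrete hops of equal capacity, we prove that every code of length $n$ falls short of capacity by order $n^{2/3}(\log n)^{1/3}$ nats, and that this order is achievable. These channels have no finite dispersion.

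## I. Introduction

Murin, Dabora and Gündüz [1] asked how many channel uses per sample are needed to send correlated sources over a multiple-access relay channel (MARC) with side information. Their schemes use decode-and-forward (DF) with block Markov encoding: $B$ source blocks occupy $B+1$ channel blocks, and $B\to\infty$. The capacity theorem for the degraded relay channel [2] rests on the same device.

At a finite length $n$ this device is expensive. With blocks of length $\ell$, one block is lost to the relay's delay, and each of the $n/\ell$ blocks needs a safety margin of order $\sqrt{\ell\log n}$. The best choice of $\ell$ leaves a loss of order $n^{2/3}(\log n)^{1/3}$, whereas a point-to-point channel loses order $\sqrt n$. To our knowledge it was not known, even for degraded relay channels, whether the larger loss is due to the scheme or to the channel.

We show that both cases occur. We consider a single source, a case of [1] in which the optimal source-channel rate is known [3]. Our contributions are as follows.

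1) We find the exact second-order source-channel rate of the degraded Gaussian relay channel, and of the Gaussian cooperative relay-broadcast channel (CRBC), whenever the optimal source-relay correlation is positive. Although two cut-set constraints are active, only one weighted combination of them determines the error probability.

2) We give a DF scheme that attains this limit. The source superimposes a weak layer of redundancy. The relay listens to this layer until it can decode, and then transmits the layer coherently.

3) We prove that for two noisy discrete hops of equal capacity the optimal loss is $\Theta(n^{2/3}(\log n)^{1/3})$. The converse covers arbitrary relay operations. Hence the normal approximation fails for these memoryless, finite-alphabet, degraded relay channels, and block Markov DF has the optimal order of loss.

### Prior Work

Cover and El Gamal [2] found the capacity of degraded relay channels. Gündüz and Erkip [3] found the optimal source-channel rate with side information, using operational separation in the sense of Tuncel [4].

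Second-order terms are known for point-to-point channel coding [5]–[7] and source-channel coding [8], [9]. For single-hop Gaussian networks, they are known for the multiple-access channel with degraded message sets [10], and recently for the multiple-access and broadcast channels [11], [12]. The closest work on relays is by Fong and Tan [13]. They determined the $\epsilon$-capacity of the degraded Gaussian relay channel under expected power constraints, and gave non-matching bounds on its second-order term. Error exponents of two-hop channels are studied in [14], [15], and streaming near capacity in [16].

We borrow several ideas. The converses use information-spectrum bounds of Verdú–Han type [17]. A relay whose listening time depends on the channel appears in dynamic DF [18], [19], and our stopping rule is the sequential threshold test of [20]. The noise perturbation in Section IV is in the spirit of threshold arguments for decoding error probabilities [21].

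Section II gives the model. Section III treats Gaussian relay channels and Section IV treats two-hop channels. Section V concludes, and the Appendix contains the new coding scheme.

## II. Notations and Model

Logarithms are natural. We write $\phi_\sigma$ for the density of $\mathcal N(0,\sigma)$, $Q$ for the standard Gaussian tail function, and $|\cdot|$ for the Euclidean norm. "With high probability" (w.h.p.) means with probability tending to one. A statement holds "w.h.p. on $\mathcal E$" if the probability that $\mathcal E$ occurs and the statement fails tends to zero.

### A. Problem Formulation

The triples $(S_k,W_{3,k},W_k)$ are i.i.d. on a finite alphabet. The transmitter observes $S^m$, the relay $W_3^m$, and the destination $W^m$. We assume that $H_3=H(S|W_3)$ and $H=H(S|W)$ are positive.

*Definition 1:* An $(m,n)$ code consists of an encoder $X_1^n=f_1(S^m)$, relay functions $X_{3,k}=f_{3,k}(Y_3^{k-1},W_3^m)$, and an estimate of $S^m$ based on $(Y^n,W^m)$. For the CRBC it also includes an estimate based on $(Y_3^n,W_3^m)$. An error occurs if any of the estimates is wrong.

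*Definition 2:* The least error probability of an $(m,n)$ code is $\epsilon^*(m,n)$. The least $n$ with $\epsilon^*(m,n)\le\epsilon$ is $n^*(m,\epsilon)$. For equiprobable messages and no side information, $M^*(n,\epsilon)$ is the largest number of messages with average error probability at most $\epsilon$. Throughout, $0<\epsilon<1$.

### B. Gaussian Relay Channels

The received signals are

$$Y_{3,k}=X_{1,k}+Z_{3,k},\qquad Y_k=X_{1,k}+X_{3,k}+Z_k .$$

The pairs $(Z_{3,k},Z_k)$ are i.i.d., zero-mean and jointly Gaussian, with variances $N_3,N>0$ and covariance $N_c$. The constraints $|X_1^n|^2\le nP_1$ and $|X_3^n|^2\le nP_3$, with $P_1,P_3>0$, must hold surely. The model is *degraded* if $N_c=N_3\le N$ and $S-W_3-W$ is a Markov chain.

### C. Two-Hop Channels

The alphabets are finite, and the channel law is $p_1(y_3|x_1)p_2(y|x_3)$. This is a degraded relay channel. Only the destination is required to decode.

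## III. The Second-Order Source-Channel Rate of Gaussian Relay Channels

For $0\le r\le1$ let

$$I_3(r)=\tfrac12\log\Big(1+\frac{(1-r^2)P_1}{N_3}\Big),\qquad I(r)=\tfrac12\log\Big(1+\frac{P_1+P_3+2r\sqrt{P_1P_3}}{N}\Big).$$

We consider the regime of coherent cooperation,

$$I_3(0)/H_3>I(0)/H. \tag{1}$$

In this regime there are unique $\rho\in(0,1)$ and $\kappa>0$ with $\kappa I_3(\rho)=H_3$ and $\kappa I(\rho)=H$. Define

$$\Gamma_3=(1-\rho^2)P_1,\qquad \Gamma=P_1+P_3+2\rho\sqrt{P_1P_3},\qquad \beta=\rho\sqrt{P_1/P_3},$$

$$\omega=\frac1{N_3+\Gamma_3+\beta(N+\Gamma)},\qquad \lambda=\omega(N_3+\Gamma_3),\qquad C_\lambda=\lambda I_3(\rho)+(1-\lambda)I(\rho).$$

The channel and source dispersions are

$$V_C=\omega^2\Big[\Gamma_3N_3+\frac{\Gamma_3^2}{2}+\beta^2\Big(\Gamma N+\frac{\Gamma^2}{2}\Big)+2\beta\Gamma_3N_c+\frac{\beta\Gamma_3\Gamma N_c^2}{N_3N}\Big],$$

$$V_S=\mathrm{Var}\big[\lambda\log p(S|W_3)+(1-\lambda)\log p(S|W)\big].$$

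**Theorem 1.** *Assume (1). Consider either the Gaussian CRBC, with arbitrary noise covariance and side information, or the degraded Gaussian relay channel. If $n=\kappa m+c\sqrt m+o(\sqrt m)$, then*

$$\lim_{m\to\infty}\epsilon^*(m,n)=Q\Big(\frac{c\,C_\lambda}{\sqrt{\kappa V_C+V_S}}\Big). \tag{2}$$

*Equivalently,*

$$n^*(m,\epsilon)=\kappa m+\frac{\sqrt{m(\kappa V_C+V_S)}}{C_\lambda}\,Q^{-1}(\epsilon)+o(\sqrt m).$$

*Proof:* Necessity is proved in Subsection III-B, and sufficiency in the Appendix. ∎

Taking $S$ to be a uniform bit, with no side information, gives the following.

**Corollary 1.** *A degraded Gaussian relay channel with $P_3N_3<P_1(N-N_3)$ and capacity $C$ satisfies*

$$\log M^*(n,\epsilon)=nC-\sqrt{nV_C}\,Q^{-1}(\epsilon)+o(\sqrt n).$$

### A. Discussion

*Remark 1:* The relay can make a channel less dispersive than either of its cuts. Let $P_1=P_3=4$, $N_3=N_c=1$ and $N=4$. Then $\rho=1/2$, $\lambda=1/3$, the capacity is one bit, and $V_C=5/16$. A point-to-point Gaussian channel with the same capacity has dispersion $15/32$. The gain arises because the relay's listening time transfers a surplus on one cut to the other.

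*Remark 2:* The sufficiency proof does not use degradedness. It therefore gives a second-order achievability bound for every Gaussian relay channel satisfying (1). Its codebooks are drawn independently of the source sequences, so operational separation remains optimal at second order.

### B. Necessity Proof of Theorem 1

*1) A pathwise identity:* Define the information densities

$$\imath_{3,k}=\log\frac{\phi_{N_3}(Y_{3,k}-X_{1,k})}{\phi_{N_3+\Gamma_3}(Y_{3,k}-\beta X_{3,k})},\qquad \imath_k=\log\frac{\phi_N(Y_k-X_{1,k}-X_{3,k})}{\phi_{N+\Gamma}(Y_k)}.$$

Omitting the index $k$, we have

$$\imath_3=I_3(\rho)+\frac{(X_1-\beta X_3)^2-\Gamma_3+2(X_1-\beta X_3)Z_3-\Gamma_3(Z_3^2/N_3-1)}{2(N_3+\Gamma_3)},$$

$$\imath=I(\rho)+\frac{(X_1+X_3)^2-\Gamma+2(X_1+X_3)Z-\Gamma(Z^2/N-1)}{2(N+\Gamma)}. \tag{3}$$

Note that $1-\lambda=\beta\omega(N+\Gamma)$, and that

$$(x_1-\beta x_3)^2+\beta(x_1+x_3)^2=(1+\beta)(x_1^2+\beta x_3^2),\qquad \Gamma_3+\beta\Gamma=(1+\beta)(P_1+\beta P_3). \tag{4}$$

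Hence the term in $X_1X_3$ cancels from the weighted sum:

$$\lambda\imath_3+(1-\lambda)\imath=C_\lambda+\frac{\omega(1+\beta)}2\big[X_1^2-P_1+\beta(X_3^2-P_3)\big]+\xi, \tag{5}$$

where

$$\xi=\omega\big[(X_1-\beta X_3)Z_3+\beta(X_1+X_3)Z\big]-\frac\omega2\Big[\Gamma_3\Big(\frac{Z_3^2}{N_3}-1\Big)+\beta\Gamma\Big(\frac{Z^2}{N}-1\Big)\Big].$$

Call $(P_1,P_3,\rho\sqrt{P_1P_3})$ the *nominal* values of the second moments of $(X_1,X_3)$. Under these moments $\xi$ has variance $V_C$, because $\mathbb E(X_1-\beta X_3)(X_1+X_3)=\Gamma_3$.

Let $\mathcal F_k$ be generated by the source, the side information, the code, and the noise up to time $k$. The inputs at time $k$ are $\mathcal F_{k-1}$-measurable.

**Lemma 1.** *Let $\mathcal N_n$ be an event on which the empirical second moments of $(X_1^n,X_3^n)$ are within $\delta_n\to0$ of their nominal values. For every $\mathcal F_0$-measurable $\zeta_n$ and either choice of sign,*

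$$\Pr\Big\{\mathcal N_n,\ \pm\sum_{k=1}^n\xi_k\ge\zeta_n\Big\}\le\mathbb E\,Q\Big(\frac{\zeta_n}{\sqrt{nV_C}}\Big)+o(1).$$

*Proof:* Write $\xi_k=v_k^TG_k+G_k^TAG_k-\mathrm{tr}A$. Here the $G_k$ are i.i.d. standard Gaussian vectors in $\mathbb R^2$, $v_k$ is $\mathcal F_{k-1}$-measurable, and $A$ is a fixed symmetric matrix. Put $V'=V_C-2\,\mathrm{tr}A^2$. On $\mathcal N_n$, the sum $\sum_k|v_k|^2$ is within $n\eta_n$ of $nV'$, for some deterministic $\eta_n\to0$.

Replace $v_k$ by zero from the first time that the running sum of the $|v_k|^2$ would exceed $n(V'+\eta_n)$. Append one conditionally Gaussian term whose variance brings the total to exactly this value. Call the modified sum $\Sigma$. On $\mathcal N_n$ it differs from $\sum_k\xi_k$ by $o_P(\sqrt n)$.

At $z=t/\sqrt n$, the conditional characteristic function of the $k$th term is

$$\det(\mathsf I-2izA)^{-1/2}\exp\big(-iz\,\mathrm{tr}A-\tfrac{z^2}2v_k^T(\mathsf I-2izA)^{-1}v_k\big).$$

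The product $\Pi$ of these functions, including that of the appended term, equals $e^{-t^2V_C/2}+o(1)$ uniformly over all outcomes. Successive conditioning gives $\mathbb E[e^{iz\Sigma}/\Pi\mid\mathcal F_0]=1$. Thus the conditional law of $\Sigma/\sqrt n$ given $\mathcal F_0$ converges uniformly to $\mathcal N(0,V_C)$, and the claim follows. ∎

*2) The two cuts:* Let $\mathcal E$ be the event of correct decoding. Put $h_3=-\log p(S^m|W_3^m)$ and $h=-\log p(S^m|W^m)$. We claim that w.h.p. on $\mathcal E$,

$$\sum_k\imath_{3,k}\ge h_3-\log n,\qquad \sum_k\imath_k\ge h-\log n. \tag{6}$$

For the second inequality, define a new measure under which $Y_k$ has density $\phi_{N+\Gamma}$ regardless of the past. The conditional law of $Y_{3,k}$ given $Y_k$ and the inputs is left unchanged. The likelihood ratio is $\exp\sum_k\imath_k$, and under the new measure $Y^n$ is independent of $(S^m,W^m)$. The probability that the destination is correct and the inequality fails is therefore at most

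$$n^{-1}\,\mathbb E_{\rm new}\big[\mathbf 1\{\hat S^m=S^m\}/p(S^m|W^m)\big]\le n^{-1}.$$

For the first inequality, draw $Y_{3,k}$ from $\mathcal N(\beta X_{3,k},N_3+\Gamma_3)$ instead. Then $Y_3^n$ is independent of $S^m$ given $W_3^m$. The same bound now applies to any randomized estimate based on $(Y_3^n,W_3^m)$. For the CRBC, use the relay's estimate. In the degraded case, the destination's estimate is itself of this form.

*3) Conclusion:* By the power constraints, the sums of the noise terms in (3) are $O_P(\sqrt n)$. Also $h_3=nI_3(\rho)+O_P(\sqrt n)$ and $h=nI(\rho)+O_P(\sqrt n)$. So (6) implies that w.h.p. on $\mathcal E$,

$$|X_1^n-\beta X_3^n|^2\ge n\Gamma_3-n^{2/3},\qquad |X_1^n+X_3^n|^2\ge n\Gamma-n^{2/3}.$$

By (4) and the power constraints, these two inequalities force all three empirical moments to be within $O(n^{-1/3})$ of their nominal values.

Let $h_\lambda=\lambda h_3+(1-\lambda)h$. By (5), (6) and the power constraints, $\sum_k\xi_k\ge h_\lambda-nC_\lambda-\log n$ w.h.p. on $\mathcal E$. Lemma 1 gives

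$$\Pr\{\mathcal E\}\le\mathbb E\,Q\Big(\frac{h_\lambda-nC_\lambda}{\sqrt{nV_C}}\Big)+o(1).$$

The variable $h_\lambda$ is a sum of $m$ i.i.d. terms with mean $\kappa C_\lambda$ and variance $V_S$. By the central limit theorem, the right-hand side tends to one minus the right-hand side of (2). ∎

## IV. Two-Hop Channels Without a Finite Dispersion

Let $\Delta_n=n^{2/3}(\log n)^{1/3}$.

**Theorem 2.** *Suppose that $p_1$ and $p_2$ have the same capacity $C>0$, and that all entries of $p_1$ are positive. There are constants $\eta,\eta'>0$, depending only on the channels, with the following properties.*

*(a) Codes with $\log|\mathcal M|\ge nC-\eta'\Delta_n$ and error probability tending to zero exist.*

*(b) Every sequence of codes with $\log|\mathcal M|\ge nC-\eta\Delta_n$ has error probability tending to one.*

*Here $\mathcal M$ is the message set. In particular, for every $\epsilon$,*

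$$\log M^*(n,\epsilon)=nC-\Theta\big(n^{2/3}(\log n)^{1/3}\big).$$

*Proof:* See Subsections IV-B and IV-C. ∎

**Corollary 2.** *Over these channels, a source with $H(S)>0$ and no side information satisfies*

$$n^*(m,\epsilon)=mH(S)/C+\Theta(\Delta_m).$$

*Proof:* For sufficiency, index a typical set of size $e^{mH(S)+m^{0.6}}$ and apply (a). For necessity, note that w.h.p. the source lies in a type class of size at least $e^{mH(S)-m^{0.6}}$. Given its type, the source is an equiprobable message, so (b) applies. ∎

### A. Discussion

*Remark 3:* Theorem 2 covers two identical noisy binary symmetric channels of positive capacity. The contrast with Theorem 1 comes from the redundancy that protects the relay's decisions. In the Gaussian scheme, the unneeded part of this redundancy is turned into beamforming gain. In a two-hop channel the source cannot reach the destination, and the unneeded part is lost.

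*Remark 4:* The proof of (b) does not assume that the relay decodes. It shows that if the loss is $\Delta$, the relay must at every time be able to estimate all but $O(\Delta)$ of the symbols sent so far. It then shows that this ability wastes order $\sqrt{\Delta\log n}$ nats in each window of length $\Theta(\Delta)$. Hence $\Delta\gtrsim(n/\Delta)\sqrt{\Delta\log n}$.

### B. Sufficiency Proof of Theorem 2

Let $\ell=\lceil\Delta_n\rceil$. Feinstein's bound and Hoeffding's inequality give, for each hop, a code of length $\ell$ that carries $\ell C-O(\sqrt{\ell\log n})$ nats with maximal error probability at most $1/n$. The relay decodes each block and forwards it in the next block. The total loss is $O(\ell+(n/\ell)\sqrt{\ell\log n})=O(\Delta_n)$, and the error probability is at most $2/\ell$. ∎

### C. Necessity Proof of Theorem 2

Let $q_j$ be the capacity-achieving output law of $p_j$. Then $D(p_j(\cdot|x)\|q_j)\le C$ for every input $x$ [22].

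We may assume that the rows of $p_1$ are distinct and that none equals $q_1$. Indeed, duplicate inputs can be merged. An input whose row equals $q_1$ can be simulated by a random choice among the other inputs, and this randomness can then be fixed without increasing the average error probability.

Let $M$ be the message, $R_k=Y_{3,k}$, and $\mathcal E$ the event of correct decoding. Put $\Delta=\eta\Delta_n$ and $\gamma=\sqrt n\log n$, so that $\gamma=o(\Delta)$. The symbol $P$ denotes the laws induced by the code. All constants chosen before the last step are independent of $\eta$.

*1) Likelihood bounds:* By Azuma's inequality, w.h.p. for all $t$ and all intervals $\mathcal I$,

$$p_1(R^t|X_1^t)\le q_1(R^t)e^{tC+\gamma},\qquad p_2(Y_{\mathcal I}|X_{3,\mathcal I})\le q_2(Y_{\mathcal I})e^{|\mathcal I|C+\gamma}. \tag{7}$$

Under a true law, the likelihood of any other law exceeds $e^\gamma$ times the true likelihood with probability at most $e^{-\gamma}$. Hence w.h.p. for all $t\ge0$,

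$$P(R^t)\ge q_1(R^t)e^{-\gamma},\qquad P(Y_{t+1}^n|Y^t)\ge q_2(Y_{t+1}^n)e^{-\gamma},$$

$$P(Y_{t+1}^n|M,Y^t)\le e^\gamma p_2(Y_{t+1}^n|X_{3,t+1}^n).$$

Summing over the decoding regions shows that $P(Y^n|M)\ge|\mathcal M|P(Y^n)e^{-\gamma}$ w.h.p. on $\mathcal E$. Combine these bounds at length $n$, and then divide by the factors for times $t+1,\dots,n$. This gives, w.h.p. on $\mathcal E$ and for all $t$,

$$P(Y^t|M)\ge q_2(Y^t)e^{tC-\Delta-4\gamma},\qquad P(Y^t)\le q_2(Y^t)e^{\Delta+4\gamma}.$$

Fix $t$. For a message $\mu$ and sequences $r,y$ of length $t$, call $(\mu,r,y)$ *good* if

$$P(r|\mu)\le q_1(r)e^{tC+\Delta},\qquad P(y|r)\le q_2(y)e^{tC+\Delta},\qquad P(r)\ge q_1(r)e^{-\Delta},$$

$$P(y|\mu)\ge q_2(y)e^{tC-2\Delta},\qquad P(y)\le q_2(y)e^{2\Delta}.$$

We have shown that w.h.p. on $\mathcal E$, the triple $(M,R^t,Y^t)$ is good for every $t$.

*2) The relay can estimate the transmitted symbols:* Draw $\tilde M$ from $P(\cdot|R^t)$, conditionally independently of $(M,Y^t)$. Since $M-R^t-Y^t$ is a Markov chain, the joint law of $(M,\tilde M,R^t,Y^t)$ is

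$$P(\mu)P(\tilde\mu)\,\frac{P(r|\mu)P(r|\tilde\mu)P(y|r)}{P(r)}.$$

Suppose that $(\mu,r,y)$ and $(\tilde\mu,r,y)$ are both good. The first three conditions bound the fraction by $\sqrt{P(r|\mu)P(r|\tilde\mu)}\,q_2(y)e^{2tC+3\Delta}$. The last two then bound the joint law by

$$e^{9\Delta}\sqrt{P(r|\mu)P(r|\tilde\mu)}\cdot\frac{P(\mu)P(\tilde\mu)P(y|\mu)P(y|\tilde\mu)}{P(y)}. \tag{8}$$

The fraction in (8) sums to one over $(\mu,\tilde\mu,y)$. The square root sums over $r$ to at most $z^d$. Here $d$ is the Hamming distance between the two codeword prefixes, and $z<1$ is the largest Bhattacharyya coefficient between distinct rows of $p_1$.

Put $L_0=11/\log(1/z)$, and call two prefixes *far* if $d>L_0\Delta$. By (8), the probability that both triples are good and the prefixes are far is at most $e^{-2\Delta}$.

Given $(r,y)$, let $g$ be the posterior mass of the good messages, and let $\pi$ be the posterior mass of the far pairs of good messages. Some good message is far from a set of good messages of mass at most $\min\{g,\pi/g\}\le\sqrt\pi$. Let $\hat x^t(r,y)$ be its codeword prefix, chosen arbitrarily if $g=0$. Then

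$$\Pr\{(M,R^t,Y^t)\text{ is good and }\hat x^t\text{ is far from }X_1^t\}\le\mathbb E\sqrt\pi\le e^{-\Delta}. \tag{9}$$

Realize the second hop using a random variable $\Omega$ independent of $(M,R^n)$. Then $\hat x^t$ is a function of $(R^t,\Omega)$, and the destination's decision is a function of $(R^n,\Omega)$.

*3) The estimates are reliable in most windows:* Let $\ell=\lceil L\Delta\rceil$, where the constant $L$ is chosen below. Divide time into $B=\lfloor n/\ell\rfloor$ windows ending at the times $t_b=b\ell$. Let $\mathcal A_b$ be the event that $\hat x^{t_b}$ is far from $X_1^{t_b}$, and put

$$a_b=\Pr\{\mathcal A_b\mid M,\Omega,R^{t_{b-1}}\}.$$

By (9), w.h.p. on $\mathcal E$ none of the $\mathcal A_b$ occurs. Since $(1-a)e^a\le1$,

$$\mathbb E\prod_b\mathbf 1\{\mathcal A_b^c\}e^{a_b}\le1.$$

Therefore $\sum_ba_b\le\log n$ w.h.p. on $\mathcal E$. Call window $b$ *reliable* if $a_b\le n^{-1/6}$. At most $n^{1/6}\log n=o(B)$ windows are then unreliable.

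*4) A reliable window wastes capacity:* Let $\chi$ be the largest of the divergences $\chi^2(q_1\|p_1(\cdot|x))$. It is finite and positive. Put

$$\theta=\sqrt{\frac{\log n}{12\chi\ell}}.$$

Form $R'_k$ by replacing $R_k$, independently with probability $\theta$, by a fresh sample from $q_1$. The channel from $X_{1,k}$ to $R'_k$ is $p'=(1-\theta)p_1+\theta q_1$.

For window $b$, let $\hat x'$ be the estimate $\hat x^{t_b}$ computed with $R'$ in place of $R$ inside that window only. The likelihood ratio of $p'$ to $p_1$ over the window has second moment at most $(1+\theta^2\chi)^\ell\le n^{1/12}$. By the Cauchy–Schwarz inequality, in a reliable window $\hat x'$ is far from $X_1^{t_b}$ with conditional probability at most $n^{-1/24}$.

Let $\pi_x(r|r')$ be the posterior law of $R_k$ given $R'_k=r'$ when $R_k\sim p_1(\cdot|x)$. Let $\pi_0(r|r')$ be the same posterior when $R_k\sim q_1$. For $r\ne r'$,

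$$\pi_x(r|r')=\theta\,\frac{p_1(r|x)q_1(r')}{p'(r'|x)},\qquad \pi_0(r|r')=\theta q_1(r). \tag{10}$$

Define

$$T_b=\sum_{k\in\text{window }b}\log\frac{\pi_{\hat x'_k}(R_k|R'_k)}{\pi_0(R_k|R'_k)}.$$

Condition on $M$, $\Omega$, $R^{t_{b-1}}$ and the values of $R'$ in the window. Then $\hat x'$ is fixed, and the $R_k$ in the window are independent with laws $\pi_{X_{1,k}}(\cdot|R'_k)$.

Each summand of $T_b$ is $O(\theta)$ when $R_k=R'_k$. Otherwise it is $O(1)$, and this case has probability $O(\theta)$. Hence its mean is at least $-c_2\theta$ and its variance is at most $c_2\theta$, for a constant $c_2$.

If $\hat x'_k=X_{1,k}=x$, the mean is $D(\pi_x\|\pi_0)$, which is at least $\sum_{r\ne r'}(\sqrt{\pi_x}-\sqrt{\pi_0})^2$. Since $p_1(\cdot|x)/q_1(\cdot)$ is not constant, (10) shows that this is at least $c_1\theta$ for a constant $c_1>0$.

Choose $L=2L_0(c_1+c_2)/c_1$. If $\hat x'$ is not far from $X_1^{t_b}$, the conditional mean of $T_b$ is at least $c_1\theta\ell/2$. Since $\theta\ell\to\infty$, Chebyshev's inequality gives, uniformly in $b$,

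$$\Pr\{\text{window }b\text{ is reliable and }T_b<c_1\theta\ell/4\}=o(1).$$

Put $\Lambda=\prod_b(1+e^{T_b})/2$. By Markov's inequality and step 3, w.h.p. on $\mathcal E$,

$$\log\Lambda\ge(B-o(B))\frac{c_1\theta\ell}4-B\log2\ge\frac{c_1\theta n}5\ge c_3\,\eta^{-3/2}\Delta, \tag{11}$$

where $c_3>0$ does not depend on $\eta$.

*5) Conclusion:* Suppose that $R^n$ were i.i.d. $q_1$, independent of $\Omega$ and of the resampling. Given the earlier windows, $\Omega$, and $R'$ in window $b$, the $R_k$ in that window would be independent with laws $\pi_0(\cdot|R'_k)$. So $e^{T_b}$ would have conditional mean one. It follows that $\sum_{r^n}q_1(r^n)\,\mathbb E\Lambda=1$, where the expectation is over $\Omega$ and the resampling.

Summing over the decoding regions gives

$$\Pr\{\mathcal E,\ p_1(R^n|X_1^n)\le|\mathcal M|\,q_1(R^n)\,\Lambda e^{-\gamma}\}\le e^{-\gamma}.$$

Together with (7), this implies that w.h.p. on $\mathcal E$,

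$$\log\Lambda\le nC-\log|\mathcal M|+2\gamma\le2\Delta.$$

Choose $\eta$ so small that $c_3\eta^{-3/2}>2$. The last inequality is then incompatible with (11), so $\Pr\{\mathcal E\}\to0$. ∎

## V. Conclusions

Degraded relay channels share one capacity formula, but they approach capacity at different speeds. With coherent cooperation over Gaussian links, the block Markov overhead can be removed, and we found the exact second-order source-channel rate. Over two noisy discrete hops of equal capacity, no relay operation can reduce the order of this overhead.

Three cases are not settled here. Theorem 1 does not cover Gaussian channels for which (1) fails. Theorem 2 determines the order of the loss but not its constant. We also did not treat the MARC with two correlated sources.

## Appendix: Sufficiency Proof of Theorem 1

### A. Codebook Construction

Let $d_b=\min\{b,B+1-b\}$. Choose the largest $B$ with $\sum_{b\le B}(\lceil n^{0.4}\rceil+d_b^2)\le n$. Then choose the largest integer $\ell_0$ with $\sum_{b\le B}(\ell_0+d_b^2)\le n$. Channel block $b$ has length $\ell_b=\ell_0+d_b^2$, and we set $\ell_{B+1}=\ell_{B+2}=\ell_B$.

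We have $B=\Theta(n^{1/3})$ and $\ell_0=\Theta(n^{0.4})$. Fewer than $B$ channel uses remain, and they are left idle. With $t_b=\sum_{j\le b}\ell_j$ and $r_b=\sum_{j=b}^B\ell_j$,

$$|\ell_{b+1}-\ell_b|=O(\sqrt{\ell_b}),\qquad \min\{t_b,r_b\}\le d_b\ell_b\le\ell_b^{3/2}. \tag{12}$$

Fix an integer $J\ge2$ with $(1-\lambda)JH>2\kappa C_\lambda$. Source block $\mathbf s_b$, for $b\le B$, has $m_b=\lceil\nu\ell_{b+2}\rceil$ samples, where

$$\nu=\frac m{\sum_{b\le B-J}\ell_{b+2}}=\frac1\kappa+O(n^{-1/2}).$$

The $m$ true samples fit in the first $B-J$ blocks. Fill all remaining positions with independent dummy samples of $(S,W_3,W)$. These are drawn with the codebook and are known to all nodes. The relay processes them like true samples.

Write $h_{3,b}=-\log p(\mathbf s_b|\mathbf w_{3,b})$, $h_b=-\log p(\mathbf s_b|\mathbf w_b)$ and $h_{\lambda,b}=\lambda h_{3,b}+(1-\lambda)h_b$.

Put $\theta_b=n^{0.01}/\sqrt{\ell_b}$, and define $u_b$ by

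$$\frac{\ell_b}2\log\Big(1+\frac{u_b}{N_3}\Big)=m_bH_3-\frac{\theta_{b+1}\ell_{b+1}}{8(N_3+\Gamma_3)}. \tag{13}$$

By (12), $u_b=\Gamma_3+O(\theta_b)$. For each block $b$ and every value of the arguments, generate independent vectors of length $\ell_b$ with i.i.d. zero-mean Gaussian entries:

- a fresh layer $\mathbf f_b(\mathbf s_1,\dots,\mathbf s_b)$ of variance $u_b$;
- a weak layer $\mathbf g_b(\mathbf s_1,\dots,\mathbf s_{b-1})$ of variance $\theta_b$;
- a cooperative layer $\mathbf v_b(\mathbf s_1,\dots,\mathbf s_{b-2})$ of variance $P_1-u_b-\theta_b$.

### B. Encoding

In block $b$ the source sends $\mathbf x_1^\circ=\mathbf f_b+\mathbf g_b+\mathbf v_b$, rescaled to have energy $\ell_bP_1$.

The relay starts block $b$ with estimates of $\mathbf s_1,\dots,\mathbf s_{b-2}$. It decodes $\mathbf s_{b-1}$ after $\tau_b\le\ell_b/2$ symbols of the block, with $\tau_1=0$. Its nominal signal is

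$$x_{3,k}^\circ=\begin{cases}v_{b,k}/\beta,&k\le\tau_b,\\ (v_{b,k}+g_{b,k})/\beta,&k>\tau_b.\end{cases}$$

In the first phase it sends this signal unchanged, except that it sends zero whenever its block energy $\ell_bP_3$ would be exceeded. In the second phase it rescales the signal to use exactly the remaining energy. Both power constraints thus hold surely.

### C. Decoding

*Relay:* Given the earlier source blocks, define for each candidate $\mathbf s$ for $\mathbf s_b$

$$F_b(\mathbf s)=\sum_{k\le\ell_b}\log\frac{\phi_{N_3}(Y_{3,k}-v_k-g_k-f_k(\mathbf s))}{\phi_{N_3+u_b}(Y_{3,k}-v_k-g_k)},$$

$$G_{b+1}(\mathbf s,\tau)=\sum_{k\le\tau}\log\frac{\phi_{N_3+u_{b+1}}(Y_{3,k}-v_k-g_k(\mathbf s))}{\phi_{N_3+u_{b+1}+\theta_{b+1}}(Y_{3,k}-v_k)}.$$

The first sum uses the signals of block $b$, and the second those of block $b+1$. The time $\tau_{b+1}$ is the first $\tau$ at which some candidate satisfies

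$$F_b(\mathbf s)+G_{b+1}(\mathbf s,\tau)\ge-\log p(\mathbf s|\mathbf w_{3,b})+2\log n. \tag{14}$$

The relay selects that candidate. If none has passed by time $\lfloor\ell_{b+1}/2\rfloor$, it makes an arbitrary choice at that time.

*Destination:* Fix a candidate $\mathbf s=(\mathbf s_1,\dots,\mathbf s_{B-J})$ and a schedule $\boldsymbol\tau=(\tau_1,\dots,\tau_B)$. They determine the nominal received signal $x_{1,k}^\circ+x_{3,k}^\circ$. Its variance $\Gamma_{b,k}$ over the random codebook equals $\Gamma+O(\theta_b)$. Let

$$\tilde D_b(\mathbf s,\boldsymbol\tau)=\sum_{k\le\ell_b}\log\frac{\phi_N(Y_k-x_{1,k}^\circ-x_{3,k}^\circ)}{\phi_{N+\Gamma_{b,k}}(Y_k)}.$$

The destination looks for the unique $\mathbf s$ such that, for some $\boldsymbol\tau$ and all $j\le B-J$,

$$\sum_{b=j+2}^B\tilde D_b(\mathbf s,\boldsymbol\tau)\ge-\sum_{b=j}^{B-J}\log p(\mathbf s_b|\mathbf w_b)+(B+1)\log n. \tag{15}$$

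### D. Error Probability Analysis

We analyze an ideal relay, which uses the true source blocks and the time at which the true candidate passes (14), capped as above. With this relay, all received signals depend only on the true codewords, the source, the side information and the noise. Steps 1 and 2 show that w.h.p. the actual relay coincides with the ideal one.

*1) Wrong candidates:* For a wrong relay candidate, the layers $\mathbf f_b(\mathbf s)$ and $\mathbf g_{b+1}(\mathbf s)$ are independent of the received signals. Averaging over these layers gives $\mathbb Ee^{F_b+G_{b+1}}=1$ for each $\tau$. By Markov's inequality and a union bound over $\mathbf s$, $\tau$ and $b$, some wrong candidate passes (14) with probability at most $B/n$.

Now consider a destination candidate that first differs from the truth in block $j$. All three of its layers in blocks $b\ge j+2$ are independent of the received signals. Hence $\mathbb E\exp\sum_{b\ge j+2}\tilde D_b=1$ for each schedule. There are at most $n^B$ schedules, so some wrong candidate passes (15) with probability at most $B/n$.

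*2) The true candidate at the relay:* Let $\mathcal T$ be the event that the following hold in every block $b$. Here the vectors are the three true layers and the two noise vectors, each normalized to unit variance.

- Every entry of each vector is at most $\log n$ in absolute value.
- Over every interval of the block, the inner product of any two of the vectors, including a vector with itself, is within $\sqrt{\ell_b}\log n$ of its mean.
- Both $h_{3,b}$ and $h_b$ are within $\sqrt{\ell_b}\log n$ of their means.

Bernstein's inequality and a union bound give $\Pr\{\mathcal T\}\to1$. We work on $\mathcal T$ from now on. Note that $\sqrt{\ell_b}\log n=o(\theta_b\ell_b)$.

The source's scale factor is $1+O(\log n/\sqrt{\ell_b})$. Expanding the Gaussian densities for the true candidate gives

$$F_b=\frac{\ell_b}2\log\Big(1+\frac{u_b}{N_3}\Big)+O(\sqrt{\ell_b}\log n),\qquad G_b(\tau)=\frac{\tau\theta_b}{2(N_3+\Gamma_3)}+o(\theta_b\ell_b),$$

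uniformly in $b$ and $\tau$. By (13), the true candidate first passes (14) at $\tau_{b+1}=(\frac14+o(1))\ell_{b+1}$. Each increment of $G_{b+1}$ is $O(\log^2n)$. Therefore

$$F_b+G_{b+1}(\tau_{b+1})=h_{3,b}+O(\log^2n)\quad(b<B),\qquad 0\le F_b\le h_{3,b}\quad(b\le B). \tag{16}$$

The relay thus decodes all the true samples. Its second-phase scale factor is $1+O(\theta_b)$, and it uses energy exactly $\ell_bP_3$. The empirical second moments of the inputs converge to their nominal values.

*3) The decoding metrics approximate the information densities:* Let $A_b$, $D_b$ and $\Xi_b$ be the sums of $\imath_{3,k}$, $\imath_k$ and $\xi_k$ over block $b$. Since both nodes use their full block energy, (5) gives

$$\lambda A_b+(1-\lambda)D_b=\ell_bC_\lambda+\Xi_b. \tag{17}$$

We use the following estimate on an interval $\mathcal I$ of block $b$. Suppose that

$$|\mathbf y-\boldsymbol\mu|^2=\sigma|\mathcal I|+O(\theta_b\ell_b),\qquad\langle\mathbf y-\boldsymbol\mu,\boldsymbol\mu\rangle=O(\theta_b\ell_b),\qquad|\boldsymbol\mu|^2=O(\ell_b).$$

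If $a=1+O(\theta_b)$ and $\sigma'=\sigma+O(\theta_b)$, then a Taylor expansion in $a$ and $\sigma'$ gives

$$\sum_{k\in\mathcal I}\log\frac{\phi_{\sigma'}(y_k-a\mu_k)}{\phi_\sigma(y_k-\mu_k)}=O(\theta_b^2\ell_b)=O(n^{0.02}). \tag{18}$$

The sum $F_b+G_b(\tau_b)$ is a log-likelihood ratio with numerator $\phi_{N_3}(Y_{3,k}-x_{1,k}^\circ)$. Its denominator has mean $\beta x_{3,k}^\circ$ and variance $N_3+\Gamma_3+O(\theta_b)$ in each phase. On $\mathcal T$, the estimate (18) applies to the numerator and to the denominator in each phase. It also applies, with $\boldsymbol\mu=0$, to the denominator of $\tilde D_b$.

For the numerator of $\tilde D_b$, let $\boldsymbol\delta$ be the difference between the actual and nominal noiseless received signals. Both $|\boldsymbol\delta|^2$ and $\langle\boldsymbol\delta,\mathbf Z\rangle$ are $O(\theta_b^2\ell_b)$ on $\mathcal T$. Hence, for the true source and schedule,

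$$A_b=F_b+G_b(\tau_b)+O(n^{0.02}),\qquad \tilde D_b=D_b+O(n^{0.02}). \tag{19}$$

These errors total $O(n^{0.36})$ over all blocks.

*4) The true candidate at the destination:* By (16) and (19),

$$\sum_{b=j+2}^BA_b\le\sum_{b=j+1}^Bh_{3,b}+O(n^{0.36}).$$

Let $K_j$ be $1-\lambda$ times the difference between the left and right sides of (15). Using (17) and (19),

$$K_j\ge\sum_{b=j+2}^B(\ell_bC_\lambda+\Xi_b)-\sum_{b=j}^Bh_{\lambda,b}+\lambda h_{3,j}+(1-\lambda)\sum_{b=B-J+1}^Bh_b-O(n^{0.36}).$$

The last $J$ source blocks have asymptotically equal lengths. So our choice of $J$ gives $(1-\lambda)\sum_{b>B-J}h_b\ge h_{\lambda,B-1}+h_{\lambda,B}$ for large $n$. Also, $h_{3,j}$ is of order $\ell_j\ge n^{0.4}$. Therefore, for a constant $c_4>0$,

$$K_j\ge U_j+c_4\ell_j,\qquad U_j=\sum_{b=j}^{B-2}\big(\ell_{b+2}C_\lambda+\Xi_{b+2}-h_{\lambda,b}\big). \tag{20}$$

The $b$th summand of $U_j$ has mean $O(1+\ell_b/\sqrt n)$. The linear part of $\xi_k$ is conditionally Gaussian, and the energy in each block is bounded surely. Its sum over consecutive blocks of total length $t$ is therefore sub-Gaussian with variance parameter $O(t)$. The quadratic parts and the source terms are sums of independent sub-exponential variables. Thus w.h.p., for all $j$,

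$$|U_j|=O(\sqrt{r_j}\log n),\qquad |U_1-U_j|=O(\sqrt{t_j}\log n).$$

By (12), $\sqrt{\min\{t_j,r_j\}}\log n\le\ell_j^{3/4}\log n=o(\ell_j)$. If $r_j\le t_j$, then (20) gives $K_j\ge0$. If $t_j<r_j$, it gives $K_j\ge U_1$. So all the tests (15) are passed whenever $U_1\ge0$, outside an event of vanishing probability.

Finally,

$$U_1=nC_\lambda+\sum_{k=1}^n\xi_k-h_\lambda+o_P(\sqrt n),$$

because the omitted channel uses and the added dummy samples number $O(n^{0.4})$. Lemma 1 and the central limit theorem for $h_\lambda$ give

$$\Pr\{U_1<0\}\le\mathbb E\,Q\Big(\frac{nC_\lambda-h_\lambda}{\sqrt{nV_C}}\Big)+o(1)\longrightarrow Q\Big(\frac{c\,C_\lambda}{\sqrt{\kappa V_C+V_S}}\Big).$$

Some realization of the codebook and the dummy samples performs at least as well as the average. ∎
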